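\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\op}[1]{|||#1|||}
\DeclareMathOperator{\phase}{phase}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\grad}{grad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}

\title{Ground states of vector spin glasses in a random Gaussian field by uniform linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the mean-field spin glass whose $n$ spins are unit vectors of $\R^m$, $m\geq3$, in a random Gaussian field of strength $\Delta$. We show that it has the zero-temperature de Almeida--Thouless transition predicted by physicists: the ground state energy is replica symmetric if and only if $\Delta\geq\Delta_c=1/\sqrt{m(m-2)}$. When $\Delta>\Delta_c$, with high probability, an energy of order $n$ separates the ground state from any metastable state, the ground state can be computed in polynomial time, and the smallest eigenvalue of its Hessian is of order $n^{-1/m}$. For large $\Delta$, there is no metastable state at all. We conjecture that this last property holds down to $\Delta_c$.
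\end{abstract}

\section{Introduction}

Finding the \emph{ground state} of a vector spin glass means finding unit vectors $y_1,\dots,y_n\in\R^m$ that maximize
\[
f(y)=\frac12\sum_{i,j}W_{ij}\,y_i\cdot y_j+\sum_ib_i\cdot y_i .
\]
Here $W$ is a Gaussian symmetric matrix with off-diagonal variance $1/n$, and the fields $b_i\sim\mathcal N(0,\Delta^2I_m)$ are independent. The energy is $-f$, and the other local maxima of $f$ are called \emph{metastable states}. The case $m=1$ is the Sherrington--Kirkpatrick model, and $m=3$ is the Heisenberg spin glass.

A basic question, going back to de Almeida and Thouless \cite{at}, is whether a field destroys the glassy phase. For $m=1$, replica symmetry is always broken at zero temperature \cite{acz}. For $m\geq3$, Sharma and Young \cite{sy} predicted with the replica method that it is restored at a finite field, which in our normalization is
\[
\Delta_c=\frac1{\sqrt{m(m-2)}}.
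\]
Two later works describe the regime $\Delta>\Delta_c$, also by non-rigorous methods. Sharma, Yeo and Moore \cite{sym} found that the number of local maxima is not exponential and, in an annealed approximation, that the Hessian has a spectral gap. Franz, Nicoletti, Parisi and Ricci-Tersenghi \cite{fnpr} predicted an isolated ground state whose Hessian has no gap, with a spectral density of order $\lambda^{m-1}$ near zero. A numerical study on sparse graphs is in \cite{sparse}.

In this article, we establish the transition, and describe the ground state in the whole regime $\Delta>\Delta_c$. We set $E_*=\sqrt{\Delta^2+1/m}\;\E|g|$, where $g\sim\mathcal N(0,I_m)$. This is the replica symmetric value.

\begin{thm*}[See Corollaries \ref{cor:main} and \ref{cor:algo}, and Theorem \ref{thm:below}]
Let $m\geq3$ and $\Delta\geq0$ be fixed, and let $n\to\infty$.
\begin{enumerate}
\item $\frac1n\max f$ converges in probability to $E_*$ if and only if $\Delta\geq\Delta_c$.
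\item If $\Delta>\Delta_c$, there is $\epsilon>0$ such that, with probability tending to $1$, the ground state is the only local maximum with $f\geq n(E_*-\epsilon)$. It can be computed in polynomial time. The smallest eigenvalue of the Hessian of the energy at this point is of order $n^{-1/m}$.
\item If $\Delta$ is large enough, $f$ has exactly one local maximum, with probability tending to $1$.
\end{enumerate}
\end{thm*}

To our knowledge, these predictions had not been proved. Panchenko \cite{panchenko} gave a variational formula for the free energy of vector spin glasses, but such a formula does not by itself locate a transition or detect local maxima. Chen \cite{chen} proved the de Almeida--Thouless criterion in a centered Gaussian field for $m=1$, at positive temperature. Landscapes that become trivial in a strong field are known on one high-dimensional sphere \cite{fld,bcns}, and on a bounded number of such spheres \cite{hs}. There, the Hessian at the ground state has a gap of order $1$. On a product of $n$ small spheres this gap vanishes, so that estimates at the scale of the free energy cannot give uniqueness.

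Our main idea is borrowed from Waldspurger's analysis of alternating projections for phase retrieval \cite{wald}. She splits the increments of the discontinuous map $z\mapsto z/|z|$ into a linear term and a term carried by a few exceptional coordinates. She then controls the second term by a bound that holds for all small sets at once, so that no independence is needed between the current point and the random matrix. Our critical points solve an equation involving the same map, but two difficulties are new. The linearized equation is almost singular, so we need the bound on small sets for its \emph{solution}, at all scales. Also, the point around which we linearize depends on the matrix.

We remove this dependence by planting the ground state through a Kac--Rice formula, in the spirit of \cite{subag,huang}. We also use Gaussian comparison after conditioning, as in \cite{celentano,huang}, and the method of random characteristics \cite{vsw}.

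For intermediate fields, we do not exclude metastable states of high energy, and leave this as a conjecture.

\begin{conj*}
For every $\Delta>\Delta_c$, $f$ has exactly one local maximum with probability tending to $1$.
\end{conj*}

Section \ref{s:setup} defines the model and its planted version. Section \ref{s:above} treats the case $\Delta>\Delta_c$, and Section \ref{s:below} the case $\Delta<\Delta_c$. Technical lemmas are proved in the appendices.

\subsection{Notations}

For $v\in\R^{n\times m}$, we denote by $v_i\in\R^m$ its rows, seen as column vectors, and by $|v_i|$ their norms. We write $v_S$ for $v$ with the rows outside $S$ set to zero, and $\phase(v)_i=v_i/|v_i|$. The symbols $\scal{\cdot}{\cdot}$ and $\|\cdot\|$ are the Frobenius scalar product and norm, and $\op{\cdot}$ is the operator norm. We set
\[
\|v\|_{(k)}=\|v\|+\frac1{\sqrt k}\sum_i|v_i| .
\]

An operator $G$ on $\R^{n\times m}$ is an array of $m\times m$ blocks $G_{ij}$, and $\av(G)=\frac1n\sum_iG_{ii}$. When used as operators, $n\times n$ matrices act by left multiplication, and $m\times m$ matrices act on each $v_i$. Scalars stand for multiples of the identity.

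``With high probability'' means with probability tending to $1$. The symbols $O_P$ and $o_P$ refer to boundedness and convergence in probability.

\section{Problem setup\label{s:setup}}

\subsection{The model}

The matrix $W$ is centered, with $\E W_{ij}W_{kl}=(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/n$, and is independent of $b$. A \emph{configuration} is an element $y\in\R^{n\times m}$ with unit rows, and $f(y)=\frac12\scal y{Wy}+\scal by$. We write
\[
(Wy+b)_i=\mu_iy_i+\grad f(y)_i,\qquad \grad f(y)_i\perp y_i .
\]
The Riemannian Hessian of $-f$ is the quadratic form
\[
\scal t{H(y)t}=\sum_i\mu_i|t_i|^2-\scal t{Wt}
\]
on the tangent space $\{t:\ t_i\perp y_i\text{ for all }i\}$. At a local maximum, $\grad f(y)=0$ and $H(y)\succeq0$.

Let $s^2=\Delta^2+1/m$, and let $r$ be the norm of a $\mathcal N(0,s^2I_m)$ vector. We define
\[
\chi=\frac{m-1}m\,\E\frac1r,\qquad\kappa=\frac{m-1}m\,\E\frac1{r^2},\qquad\beta=\frac1{ms^2}.
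\]
The identity $\E r^{j+2}=(m+j)s^2\,\E r^j$ gives
\[
E_*=\E r=ms^2\chi,\qquad\kappa=\frac{m-1}{m-2}\,\beta .
\]
In particular, $\kappa<1$ if and only if $\Delta>\Delta_c$.

\subsection{The planted model}

In the \emph{planted model}, we first draw independent vectors $h_i\sim\mathcal N(0,s^2I_m)$, and set
\[
r_i=|h_i|,\qquad\sigma=\phase(h),\qquad P_i=I-\sigma_i\sigma_i^\top,\qquad Q=\sigma^\top\sigma/n .
\]
We then draw $(W,b)$ from its original law, conditioned on
\begin{equation}\label{eq:planted}
Mσ+b=h,\qquad\text{where }M=W-\chi .
\end{equation}
Thus $\sigma$ is a critical point of $f$.

The conditioning is explicit. Let $(W',b')$ have the original law and be independent of $h$, and let $F'=W'\sigma+b'$. Given $h$, the covariance operator of $F'$ is
\[
\mathcal CV=V(Q+\Delta^2)+\tfrac1n\sigma V^\top\sigma,\qquad\mathcal C\succeq\Delta^2 .
\]
By Gaussian regression, we may take $U=\mathcal C^{-1}(h+\chi\sigma-F')$ and
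\begin{equation}\label{eq:regression}
W=W'+L,\qquad L=\tfrac1n(U\sigma^\top+\sigma U^\top),\qquad b=b'+\Delta^2U .
\end{equation}
The matrices $Q-1/m$, $h^\top\sigma/n-s^2\chi$ and $F'^\top\sigma/n$ are $O_P(n^{-1/2})$. Hence
\begin{equation}\label{eq:U0}
\|U-U_0\|=O_P(1),\qquad\text{where }U_0=(h-F')/s^2 .
\end{equation}

The following proposition allows us to work in the planted model. It is proved in Appendix \ref{a:contiguity}, from statements that only concern this model.

\begin{prop}\label{prop:contiguity}
Let $\Delta>\Delta_c$. Consider a property of $(h,W,b)$ that holds with high probability in the planted model. Then, in the original model, with high probability, $f$ has a unique maximizer $\sigma$, the matrix $h=M\sigma+b$ satisfies $\phase(h)=\sigma$, and $(h,W,b)$ has this property.
\end{prop}

\section{Above the critical field\label{s:above}}

\subsection{Local uniqueness}

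We fix $\Delta_0>\Delta_c$ and assume $\Delta\geq\Delta_0$. In this paragraph and in the proofs of its lemmas, constants depend only on $m$ and $\Delta_0$.

\begin{thm}\label{thm:local}
There is $\delta_0>0$ such that, in the planted model, the following holds with high probability. Every configuration $y$ with $\|y-\sigma\|^2\leq\delta_0n$ and $H(y)\succeq-n^{-1/2}$ satisfies
\[
\|y-\sigma\|\leq\sqrt n\,\|\grad f(y)\| .
\]
\end{thm}

\begin{proof}
With each integer $1\leq k\leq n$, we associate
\begin{gather*}
\theta=k/n,\qquad\rho=\sqrt{\theta\log(3/\theta)},\qquad\tau=\theta^{2/5},\\
S_0=\{i:r_i<\tau\},\qquad J=\Diag\big(P_i/\max(r_i,\tau)\big).
\end{gather*}
The operator $J$ is a truncation of the derivative of $\phase$ at $h$. Note that $\rho/\tau\to0$ when $\theta\to0$. We use two lemmas, proved in Paragraphs \ref{ss:count} and \ref{ss:linear}.

\begin{lem}\label{lem:count}
There are $C,\delta>0$ such that, with high probability, $\sum_ir_i^{-2}\leq Cn$, and $|S_0|\leq k\theta^{1/10}$ for all $k\leq\delta n$.
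\end{lem}

\begin{lem}\label{lem:linear}
There are $C_0\geq1$ and $\delta>0$ such that the following holds with high probability. For all $k\leq\delta n$, all $v,w$ with $\|w-Mv\|\leq\rho\|v\|$, and all $S$ with $|S|\leq k$,
\[
\|v\|\leq C_0\|v-Jw\|_{(k)},\qquad\|w_S\|\leq C_0\rho\,\|v-Jw\|_{(k)} .
\]
\end{lem}

We set $\eta=1/(100C_0^2)$. We will decrease $\delta$ a finite number of times, and take $\delta_0=\delta^{21/20}/4$.

Let $v=y-\sigma$ and $d=\|v\|$. Assume for contradiction that $\sqrt n\|\grad f(y)\|<d$. Let $k\geq1$ be the smallest integer with $d^2\leq k\theta^{1/20}$; then $k\leq\delta n$. If $k=1$, the set $S_0$ is empty. Otherwise $d^2\geq k\theta^{1/20}/4$. In both cases, for small $\delta$,
\[
|S_0|\leq\eta^2d^2,\qquad d\leq\eta\sqrt k .
\]

We will twice use the following remark. Assume that $\|w_{S'}\|\leq C_0\rho N$ whenever $|S'|\leq k$. Let $S\supset S_0$ satisfy $|S|\leq k$. Set $x_i=|w_i|/\tau$ on $S$, and $x_i=|v_i||w_i|/r_i$ elsewhere. Then
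\begin{equation}\label{eq:remark}
\|x\|_{(k)}\leq\eta N .
\end{equation}
Indeed, all but $k$ rows of $w$ have norm at most $C_0\rho N/\sqrt k$. Since $|v_i|\leq2$ and $d\leq\sqrt k$, this gives $\|x\|\leq C\rho N/\tau$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:count}, it also gives
\[
\frac1{\sqrt k}\sum_{i\notin S}x_i\leq\frac{Cd\rho N}{\sqrt k}\Big(\frac1\tau+\frac1{\sqrt\theta}\Big)\leq C\theta^{1/40}\sqrt{\log(3/\theta)}\,N .
\]
So \eqref{eq:remark} holds for small $\delta$.

\emph{Step 1: linearization.} Let $w=Mv-\grad f(y)$ and $\nu_i=\mu_i-\chi$. By \eqref{eq:planted},
\begin{equation}\label{eq:critical}
\nu_iy_i=h_i+w_i .
\end{equation}
Lemma \ref{lem:linear} applies to $(v,w)$. We set $N=\|v-Jw\|_{(k)}$.

Let $P_i'$ be the orthogonal projection onto $y_i^\perp$. Equation \eqref{eq:critical} gives $P_i'v_i=P_i'w_i/r_i$. Moreover, $|v_i-P_i'v_i|=|v_i|^2/2$ and $\op{P_i'-P_i}\leq|v_i|$. Therefore
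\[
|(v-Jw)_i|\leq\frac{|v_i|^2}2+\frac{|v_i||w_i|}{r_i}\qquad\text{for }i\notin S_0 .
\]
For all $i$, we also have $|(v-Jw)_i|\leq2+|w_i|/\tau$. By \eqref{eq:remark}, for any $S\supset S_0$ with $|S|\leq k$,
\begin{equation}\label{eq:N}
(1-\eta)N\leq4\sqrt{|S|}+\frac d2\max_{i\notin S}|v_i|+\eta d .
\end{equation}
The choice $S=S_0$ gives $N\leq2d$.

Let $S_1=\{i:|w_i|>\eta\tau\}$. Lemma \ref{lem:linear} shows that $\min(|S_1|,k)\,\eta^2\tau^2\leq4C_0^2\rho^2d^2$. Hence $|S_1|\leq\eta^2d^2$ for small $\delta$.

\emph{Step 2: $\nu_l\geq-\tau/2$ for all $l$.} We rotate spin $l$ and let the others follow. Let $S=S_0\cup S_1\cup\{l\}$, so that $|S|\leq k$. We prescribe $t_l\perp y_l$, set $t_i=0$ on $S\setminus\{l\}$, and consider the square linear system
\[
t_i=P_i'w_i'/r_i\quad(i\notin S),\qquad\text{where }w'=Mt .
\]
For any solution, let $N'=\|t-Jw'\|_{(k)}$. Outside $S$, we have $|(t-Jw')_i|\leq|v_i||w'_i|/r_i$. Lemma \ref{lem:linear} and \eqref{eq:remark} thus give $N'\leq2|t_l|+\eta N'$, and then
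\[
\|t\|\leq3C_0|t_l|,\qquad|w_l'|\leq3C_0\rho|t_l| .
\]
In particular, the homogeneous system only has the zero solution. So there is a solution with $|t_l|=1$.

Outside $S$, \eqref{eq:critical} gives $\nu_i\leq r_i+\eta\tau$. Hence
\begin{align*}
-9C_0^2n^{-1/2}\leq\scal t{H(y)t}&=\nu_l-t_l\cdot w_l'+\sum_{i\notin S}(\nu_i-r_i)|t_i|^2\\
&\leq\nu_l+3C_0\rho+9C_0^2\eta\tau .
\end{align*}
As $n^{-1/2}\leq\rho$, the claim follows for small $\delta$.

\emph{Step 3: contraction.} If $i\notin S_0\cup S_1$, then $|\nu_i|\geq(1-\eta)\tau$ by \eqref{eq:critical}, so $\nu_i>0$ by Step 2. Thus $y_i=(h_i+w_i)/|h_i+w_i|$, and $|v_i|\leq2|w_i|/r_i\leq2\eta$. Now \eqref{eq:N}, with $S=S_0\cup S_1$, gives $N\leq9\eta d$. Lemma \ref{lem:linear} yields $d\leq9C_0\eta d<d$, a contradiction.
\end{proof}

\subsection{The ground state}

We now need to know that configurations of low energy lie in the neighborhood covered by Theorem \ref{thm:local}. This is proved in Paragraph \ref{ss:global}.

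\begin{lem}\label{lem:global}
Let $\Delta>\Delta_c$. In the planted model, $f(\sigma)/n\to E_*$ in probability. For any $\delta_0>0$, there is $\epsilon>0$ such that, with high probability, $f(y)\geq n(E_*-\epsilon)$ implies $\|y-\sigma\|^2\leq\delta_0n$.
\end{lem}

Together with Theorem \ref{thm:local}, this shows that the planted $\sigma$ is, with high probability, the unique maximizer of $f$. Its Hessian is studied in Paragraph \ref{ss:hessian}.

\begin{lem}\label{lem:hessian}
Let $\Delta>\Delta_c$. In the planted model,
\[
\lambda_{\min}(H(\sigma))=(1-\kappa+o_P(1))\min_ir_i .
\]
\end{lem}

\begin{cor}\label{cor:main}
Let $\Delta>\Delta_c$, and let $\sigma$ be the ground state in the original model.
\begin{enumerate}
\item $f(\sigma)/n\to E_*$ in probability.
\item There is $\epsilon>0$ such that, with high probability, every configuration with $f(y)\geq n(E_*-\epsilon)$ and $H(y)\succeq-n^{-1/2}$ satisfies $\|y-\sigma\|\leq\sqrt n\|\grad f(y)\|$. In particular, $\sigma$ is the only local maximum with $f\geq n(E_*-\epsilon)$.
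\item Both $n^{1/m}\lambda_{\min}(H(\sigma))$ and its inverse are $O_P(1)$.
\item If $\Delta$ exceeds a constant depending on $m$, then, with high probability, $\sigma$ is the only local maximum of $f$.
\end{enumerate}
\end{cor}

\begin{proof}
In the planted model, $n^{1/m}\min_ir_i$ converges in law to a positive random variable. The first three statements therefore hold in this model, and Proposition \ref{prop:contiguity} transfers them.

For the last one, take $\delta_0$ from Theorem \ref{thm:local} with $\Delta_0=1$. Since $\chi\leq\sqrt\kappa<1$, we have $\op M\leq4$ with high probability. Let $y$ be a local maximum, and keep the notations of \eqref{eq:critical}. Testing $H(y)$ on a single spin gives $\nu_i\geq-4$.

If $r_i\geq100$, then $|v_i|\leq4|w_i|/r_i$. Indeed, either $\nu_i>0$, and we argue as in Step 3, or $|w_i|\geq r_i-4\geq r_i/2$. As $\|w\|\leq4\|v\|$, we get
\[
\|v\|\leq2\,|\{i:r_i<100\}|^{1/2}+0.16\,\|v\| .
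\]
The proportion of indices with $r_i<100$ converges to a limit, which goes to $0$ when $\Delta\to\infty$. For large $\Delta$, we thus have $\|v\|^2\leq\delta_0n$, and $y=\sigma$.
\end{proof}

\subsection{Complexity}

We count operations on real numbers, and assume that $\Delta$ is known.

\begin{cor}\label{cor:algo}
Let $\Delta>\Delta_c$. There is an algorithm that, with high probability, for any $\eta\in(0,1/2)$, finds a configuration at distance at most $\eta$ from the ground state in $n^{O(1)}\log(1/\eta)$ operations.
\end{cor}

\begin{proof}
We initialize with Bolthausen's iteration \cite{bolthausen}. Let $u(x)=cx/\max(|x|,a)$, applied to each row, where $a>0$ is small and $c$ is such that $\E|u(sg)|^2=1$. Let $z^0$ have independent $\mathcal N(0,1/m)$ entries. We set $h^0=b+z^0$ and
\[
h^{t+1}=b+Wu(h^t)-u(h^{t-1})B_t^\top .
\]
Here $B_t$ is the average Jacobian matrix of $u$ over the rows of $h^t$, and the last term is omitted when $t=0$.

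The state evolution theorem \cite{jm,gb} says the following. For fixed $t$, the empirical law of the rows of $(b,h^0,\dots,h^t)$ converges in probability, with its second moments, to the law of $(\mathsf b,\mathsf h^0,\dots,\mathsf h^t)$. Here $\mathsf h^j=\mathsf b+\mathsf z^j$, the $\mathsf z^j$ with $j\geq1$ are centered, jointly Gaussian and independent of $(\mathsf b,\mathsf z^0)$, and
\[
\E\,\mathsf z^{j+1}(\mathsf z^{l+1})^\top=\E\,u(\mathsf h^j)u(\mathsf h^l)^\top .
\]

By induction, each $\mathsf h^j$ has law $\mathcal N(0,s^2I_m)$, and all cross-covariances are nonnegative scalars. Expanding $u$ in Hermite polynomials and using $1-x^j\leq j(1-x)$, we get
\[
\E|\mathsf h^{t+2}-\mathsf h^{t+1}|^2=\E|u(\mathsf h^{t+1})-u(\mathsf h^t)|^2\leq\frac{\E\|\nabla u(sg)\|^2}m\,\E|\mathsf h^{t+1}-\mathsf h^t|^2 .
\]
The factor tends to $\kappa<1$ when $a\to0$. Let $n\to\infty$, then $t\to\infty$, then $a\to0$. The matrix $B_t$ tends to $\chi$, and $f(u(h^t))/n$ tends to
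\[
\tfrac12\big(\E r+m\Delta^2\chi+\chi\big)=E_* .
\]
So, for suitable constants $a$ and $t$, the configuration $y=\phase(h^t)$ satisfies $f(y)\geq n(E_*-\epsilon)$ with high probability.

We then increase $f$ along geodesics. With high probability, its first three derivatives along unit-speed geodesics are at most $n^{O(1)}$.

If $H(y)\not\succeq-n^{-1/2}$, a step in a direction that violates this inequality gains $n^{-O(1)}$. This happens at most $n^{O(1)}$ times. Otherwise, we stop if $\|\grad f(y)\|\leq\eta/\sqrt n$, which is justified by Corollary \ref{cor:main}. In the remaining case, the same corollary shows that a gradient step gains at least
\[
n^{-O(1)}\|\grad f(y)\|^2\geq n^{-O(1)}\max\big(\eta^2,\,f(\sigma)-f(y)\big).
\]
This happens at most $n^{O(1)}\log(1/\eta)$ times.
\end{proof}

\section{Below the critical field\label{s:below}}

The variance of $\max f$ is $O(n)$, and $\frac1n\E\max f$ is Lipschitz in $\Delta$, uniformly in $n$. So the convergence to $E_*$ extends to $\Delta=\Delta_c$. We now show that it stops there.

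\begin{thm}\label{thm:below}
If $0\leq\Delta<\Delta_c$, then $\limsup_n\frac1n\E\max f<E_*$.
\end{thm}

We recall the Sudakov--Fernique inequality, with an error term \cite{chatterjee}. If two Gaussian vectors $X,Y\in\R^K$ have the same mean, and $\E(X_a-X_{a'})^2\leq\E(Y_a-Y_{a'})^2+\gamma$ for all $a,a'$, then
\begin{equation}\label{eq:SF}
\E\max X\leq\E\max Y+\sqrt{\gamma\log K}.
\end{equation}
This reduces to the classical case $\gamma=0$ by adding independent $\mathcal N(0,\gamma/2)$ variables to $Y$. We use it with $\gamma=O(\varepsilon n)$, on $\varepsilon\sqrt n$-nets of sets of configurations. Our processes have Lipschitz constants of order $\sqrt n$, so the total error is $O(n\sqrt{\varepsilon\log(1/\varepsilon)})$.

\begin{proof}
By compactness, it is enough to prove the strict inequality for the configurations such that $y^\top y/n$ is close to a given matrix $Q'\succeq0$ of trace $1$. With $\Omega=y^\top y'/n$, we have
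\[
\E f(y)f(y')=n\big(\tfrac12\|\Omega\|^2+\Delta^2\tr\Omega\big).
\]
Let $G\in\R^{n\times m}$ be standard Gaussian. Since $\|\Omega-Q'\|^2\geq0$, inequality \eqref{eq:SF} compares $f(y)$ with $\scal{G(Q'+\Delta^2)^{1/2}}y$. The resulting bound is
\begin{equation}\label{eq:jensen}
\E|(Q'+\Delta^2)^{1/2}g|\leq E_*,\qquad\text{with equality only if }Q'=1/m,
\end{equation}
by Jensen's inequality on the direction of $g$.

For $Q'=1/m$, we use one step of replica symmetry breaking \cite{guerra,ass}. We multiply $y$ on the right by a matrix close to the identity, which changes $f$ by $O(\varepsilon n)$. We can thus work on the set where $y^\top y=n/m$ and all $|y_i|\leq1+\varepsilon$.

Fix $q\in(0,1)$ and $x>0$, and let $\vartheta=(1-q^2)/(2m)$. Let $(u_l)_{l\geq1}$ be a Poisson process of intensity $\exp(-xu)\,du$. Let $z_l$, $h^0$ and $h^l$ be independent, with independent centered Gaussian entries of respective variances $n\vartheta$, $\Delta^2+q/m$ and $(1-q)/m$. We compare
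\[
f(y)+z_l+u_l\qquad\text{and}\qquad\scal{h^0+h^l}y+u_l .
\]
Given $(u_l)$, the variance of an increment of the second process exceeds that of the first by $n\|\Omega-1/m\|^2$ if $l=l'$, and by $n\|\Omega-q/m\|^2$ otherwise.

For i.i.d.\ variables $V_l$, the maximum of $u_l+V_l$ has the law of $\max u_l+\frac1x\log\E\exp(xV_1)$. Up to $O(\varepsilon)$, inequality \eqref{eq:SF} with $\gamma=0$ therefore bounds $\frac1n\E\max f$ by
\[
\frac1x\E\log\E\big[\exp(x|h_1^0+h_1^1|)\,\big|\,h_1^0\big]-\frac{x\vartheta}2=E_*+\frac x2(V-\vartheta)+O(x^2),
\]
where $V$ is the expected conditional variance of $|h_1^0+h_1^1|$.

Let $\phi(q)$ be the expected scalar product between the directions of $h^0_1+h^1_1$ and $h^0_1+h^2_1$. Gaussian integration by parts gives $\phi'(1)=\kappa$ and
\[
V-\vartheta=\frac1m\int_q^1(\phi(t)-t)\,dt .
\]
As $\phi(1)=1$ and $\kappa>1$, this is negative for $q$ close to $1$. We conclude by taking $x$, then $\varepsilon$, small.
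\end{proof}

\appendix

\section{A resolvent estimate}

Let $J=\Diag(J_i)\succeq0$. We call a symmetric operator $M'$ \emph{stable} if $J^{1/2}M'J^{1/2}\prec I$. We then define
\[
A=(I-JM')^{-1},\qquad\Gamma=AJ,\qquad T=M'A .
\]
The operators $\Gamma\succeq0$ and $T$ are symmetric, and $A=I+JT=I+\Gamma M'$. When $J_i=P_i/d_i$, stability means that the form $\Diag(d_i)-M'$ is positive definite on the tangent space at $\sigma$, and $\Gamma$ is its inverse there.

\begin{lem}\label{lem:flow}
For each $n$, let $J$, a symmetric $m\times m$ matrix $X$ and unit vectors $e,e'\in\R^{n\times m}$ be deterministic. Set $\mathcal K_0[Y]=\av(JYJ)$ and $\Xi_0=\sqrt n(\av(J)-X)$. Assume that $\av(J^2)\preceq\kappa'$ for a fixed $\kappa'<1$, that $\op J=O(n^{2/5})$, and that $\Xi_0=O(1)$. Let $M'=W'-X$.
\begin{enumerate}
\item With high probability, $M'$ is stable and $\|Ae\|\leq C(m,\kappa')$. Moreover, $\scal{e'}{Te}=O_P(n^{-1/2})$.
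\item If $\av(J^2)\to\kappa$, then $\|Ae\|^2\to1/(1-\kappa)$ in probability.
\item If $\mathcal K_0\to\mathcal K$, then
\[
\det(I-JM')=\mathcal Z_n\,\frac{\exp\big(\frac n2\|X\|^2-\frac12\scal{\Xi_0}{(1-\mathcal K)^{-1}\Xi_0}\big)}{\det_+(1-\mathcal K)^{1/2}\,\det_-(1-\mathcal K)^{3/2}} .
\]
Here $\det_\pm$ are the determinants on symmetric and antisymmetric matrices. The variable $\mathcal Z_n$ converges in law to a positive variable of mean $1$, whose law depends only on $\mathcal K$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W_t$ be the symmetric matrix Brownian motion with $W_1=W'$. We define $A,\Gamma,T$ at time $t$ from $W_t-tX$, and set
\[
\mathcal K_t[Y]=\av(\Gamma Y\Gamma),\qquad\Xi_t=\sqrt n(\av(\Gamma)-X).
\]
The operator $\mathcal K_0$ is self-adjoint. Its norm is at most $\kappa'$, by the Cauchy--Schwarz inequality.

For any operator $G$, let $G^\sharp_{ij}=G_{ji}$, so that $\op{G^\sharp}\leq m^2\op G$. We have
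\[
dW\,G\,dW=(\av(G)+G^\sharp/n)\,dt,
\]
and $\tr(G\,dW)$ has quadratic variation at most $2m\|G\|^2dt/n$. It\^o's formula gives
\begin{gather*}
d\Gamma=\Gamma\,dB\,\Gamma,\qquad dA=\Gamma\,dB\,A,\qquad dT=A^\top dB\,A,\\
\text{where }dB=dW+(\Xi_t/\sqrt n+\Gamma^\sharp/n)\,dt .
\end{gather*}

We stop the process when $\tr\Gamma^4$ reaches $n^{19/10}$, or when one of $\op{\mathcal K_t}$, $\|\Xi_t\|$, $\|Ae\|$, $\|Ae'\|$ reaches a large constant. Until then, stability is preserved, $\|\Gamma\|^2=O(n)$, $\op\Gamma=o(\sqrt n)$, and the drift of $B$ has operator norm $O(n^{-1/2})$.

The It\^o term of $d\tr\Gamma^4$ is at most $6\tr(\Gamma^4dW\,\Gamma^2dW)$. So the drift of $\tr\Gamma^4$ is at most $C\tr\Gamma^4$, and $\exp(-Ct)\tr\Gamma^4$ is a supermartingale. As $\tr J^4=O(n^{9/5})$, the first stopping rule is used with probability $o(1)$.

The same bounds give
\[
d\mathcal K_t\approx\mathcal K_t^2\,dt,\qquad d\Xi_t\approx\mathcal K_t[\Xi_t]\,dt,\qquad d\|Ae\|^2\approx\scal{Ae}{\mathcal K_t[I]Ae}\,dt .
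\]
The omitted terms are drifts of size $O(\op\Gamma/\sqrt n)$ and martingales whose quadratic variation has rate $O(\op\Gamma^2/n)$. Both are $o(1)$. By Gr\"onwall's lemma, up to $o_P(1)$,
\[
\mathcal K_t=\mathcal K_0(1-t\mathcal K_0)^{-1},\qquad\Xi_t=(1-t\mathcal K_0)^{-1}\Xi_0,
\]
and $\|Ae\|,\|Ae'\|\leq C(m,\kappa')$. With high probability, the process is thus not stopped before time $1$. The formula for $dT$ completes the first statement. The second one follows from $\mathcal K_t[I]\to\kappa/(1-t\kappa)$.

Finally, the differential of $\log\det(I-J(W_t-tX))$ is
\[
-\tr(\Gamma\,dW)+\tfrac12\big(n\|X\|^2-\|\Xi_t\|^2-\tfrac1n\tr(\Gamma\Gamma^\sharp)\big)dt .
\]
Let $k_\pm$ be the traces of $\mathcal K_t$ on symmetric and antisymmetric matrices. Then
\[
\frac1n\tr(\Gamma\Gamma^\sharp)=\frac1n\sum_{i,j}\tr(\Gamma_{ij}^2)=k_+-k_-,
\]
and the quadratic variation of the martingale has rate $\frac2n\sum_{i,j}(\tr\Gamma_{ij})^2=2(k_++k_-)$. This rate has a deterministic limit. So the associated exponential martingale converges in law to a lognormal variable of mean $1$. It remains to integrate $\frac12k_++\frac32k_--\frac12\|\Xi_t\|^2$ over $[0,1]$, which gives the third statement.
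\end{proof}

We always apply this lemma conditionally on $(h,b')$. Since it holds for arbitrary sequences $(J,X,e,e')$, its estimates are uniform over the choices that satisfy its assumptions.

\section{Technical lemmas for Section \ref{s:above}}

\subsection{Proof of Lemma \ref{lem:count}\label{ss:count}}

The first bound is the law of large numbers. The second one reads $|\{i:r_i<\tau\}|\leq n\tau^{11/4}$.

Let $\pi_{j,n}$ be the probability that more than $n2^{-11(j+1)/4}$ of the $r_i$ are smaller than $2^{-j}$. The probability that $r_1<t$ is at most $Ct^3$, so Markov's inequality gives $\pi_{j,n}\leq C2^{-j/4}$. If $j_0$ is large enough, the law of large numbers gives $\pi_{j,n}\to0$ for each $j\geq j_0$. Hence $\sum_{j\geq j_0}\pi_{j,n}\to0$, which proves the bound for all $\tau\leq2^{-j_0}$.\qed

\subsection{Proof of Lemma \ref{lem:linear}\label{ss:linear}}

Let $M'=W'-\chi$, so that $M=M'+L$. Let $Z=(h-b'-\chi\sigma)/s^2$, so that $U_0=Z-M'\sigma/s^2$.

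We work on an event of high probability, depending only on $(h,b')$, where Lemma \ref{lem:count} holds and, for a fixed $\kappa'<1$, all $k\leq\delta n$ and all $|S|\leq k$,
\begin{gather*}
\sum_i(1+|Z_i|^2)(1+r_i^{-2})\leq Cn,\qquad\av(J^2)\preceq\kappa',\\
\|Z_S\|\leq C\rho\sqrt n,\qquad\|\av(J)-\chi\|\leq C\rho .
\end{gather*}
The first line is the law of large numbers. The third bound is a union bound for subgaussian rows, using $\binom nk\leq\exp(n\rho^2)$ and $\sum_k\exp(-n\rho^2)\to0$. For the last one, $\frac1n\sum_iP_i/r_i=\chi+O_P(n^{-1/2})$, and the truncation changes this average by at most $C\sqrt{|S_0|/n}$.

For a pair $Y=(Y_1,Y_2)$ of $m\times m$ matrices, we set
\begin{gather*}
z=ZY_1+\sigma Y_2,\qquad u=\sigma Y_1/s^2,\qquad\tilde z=Jz-u,\\
p(Y)=U_0Y_1+\sigma Y_2=z-M'u .
\end{gather*}
The vectors $\tilde z$ form a space $V_0$ of dimension at most $2m^2$, independent of $W'$. They satisfy $\|\tilde z\|\leq C\sqrt n\|Y\|$.

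\emph{Step 1: a uniform bound for $M'$.} Let $V_S$ be the sum of $V_0$ and the space of vectors supported on $S$. We show that, with high probability, for all $k\leq\delta n$, the operator $M'$ is stable and
\begin{equation}\label{eq:uniform}
\op\Gamma\leq C/\tau,\qquad\|Ae\|\leq C,\qquad|\scal{e'}{Te}|\leq C\rho
\end{equation}
for all unit vectors $e\in V_S$, $e'\in V_{S'}$ with $|S|=|S'|=k$.

First fix $k,e,e'$. Let $X=\av(J)$ and $d_i=\max(r_i,\tau)$. Choose $c\in(0,1)$ with $\kappa'<(1-c)^2$, and let $\tilde J_i=P_i/(d_i-c\tau)$. Then $\av(\tilde J)-X\preceq c(1-c)\tau$. Lemma \ref{lem:flow}, applied to $(\tilde J,\av(\tilde J))$, thus shows that $\Diag(d_i)+X-W'\succeq c^2\tau$ on the tangent space, with high probability.

We also apply this lemma to $(J,X)$. We find that $W'-X$ is stable and satisfies \eqref{eq:uniform} on a set of matrices $W'$ of probability at least $1/2$.

By the Gaussian isoperimetric inequality, $W'$ is at Frobenius distance at most $2\sqrt K\rho$ from this set with probability at least $1-\exp(-Kn\rho^2)$. In this case $M'=M_0+E$, where $M_0$ is stable and satisfies \eqref{eq:uniform}, and $\op E\leq C_K\rho$. For small $\delta$, we have $\op{\Gamma_0}\,\op E\leq1/2$. Then $M'$ is stable, and
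\[
\Gamma=(I-\Gamma_0E)^{-1}\Gamma_0,\qquad A=(I-\Gamma_0E)^{-1}A_0,\qquad T=T_0+A_0^\top EA .
\]
So $M'$ satisfies \eqref{eq:uniform}, with larger constants.

We take a union bound over $k$, over $S,S'$, and over $\frac14$-nets of the unit spheres of $V_S$ and $V_{S'}$. For each $k$, there are at most $\exp(Cn\rho^2)$ events. A large constant $K$ therefore proves the claim.

Any $e$ is a sum of vectors with at most $k$ nonzero rows, whose norms add up to at most $\|e\|_{(k)}$: sort the rows by decreasing norm and group them by $k$, as in \cite{crt}. Hence, for any $e$ and any unit vector $e'\in V_{S'}$,
\begin{equation}\label{eq:general}
\|Ae\|\leq C\|e\|_{(k)},\qquad|\scal{e'}{Te}|\leq C\rho\|e\|_{(k)} .
\end{equation}

\emph{Step 2: the term of finite rank.} For $p=p(Y)$, the definitions give
\begin{equation}\label{eq:identities}
\begin{gathered}
A^\top p=z+T\tilde z,\qquad\Gamma p=u+A\tilde z,\\
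\scal p{\Gamma p}=\scal z{Jz}-\scal u{M'u}+\scal{\tilde z}{T\tilde z}.
\end{gathered}
\end{equation}
In particular, $\|\Gamma p\|\leq C\sqrt n\|Y\|$.

We fix an orthonormal basis $\mathcal B$ of $\R^{m\times m}$, made of $I/\sqrt m$, of traceless symmetric matrices and of antisymmetric matrices. The variables $\sigma_1^\top X\sigma_1$, for $X\in\mathcal B$, are orthogonal. Their second moments are, respectively,
\begin{equation}\label{eq:omega}
\omega=\frac1m,\qquad\omega=\frac2{m(m+2)},\qquad\omega=0 .
\end{equation}
We set $\xi=1/m-\omega$ and $\alpha=\E r^{-1}$.

We apply the law of large numbers in \eqref{eq:identities}. The truncation of $J$ contributes $O(\tau)$, and the last term $O(\rho)$. Up to $O(\tau)+o_P(1)$, the quadratic form $\frac1n\scal p{\Gamma p}$ is thus a direct sum over $\mathcal B$. On the coordinates $(a_1,a_2)$ of $(Y_1,Y_2)$ along one element of $\mathcal B$, it is
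\[
\sum_{i,j}g_{ij}a_ia_j=\xi\,\E\frac{\big((r-\chi)a_1/s^2+a_2\big)^2}r+\frac\chi{s^2}a_1^2 .
\]

Let $\Lambda v=\frac1n(\sigma^\top v,U_0^\top v)$ and $\mathcal GY=\Lambda\Gamma p(Y)$. Up to the same error, $I-\mathcal G$ is a direct sum of bounded $2\times2$ blocks. Using $\E r=ms^2\chi$, their determinants are
\begin{equation}\label{eq:D}
D_\omega=(1-g_{12})^2-g_{11}g_{22}=\Big(1-\frac\xi{s^2}\Big)^2+\frac{\xi(1-m\xi)\alpha\chi}{s^2}\geq(1-\beta)^2 .
\end{equation}
For small $\delta$, the inverse of $I-\mathcal G$ is therefore bounded.

\emph{Step 3: conclusion.} Let $e=v-Jw$, $N=\|e\|_{(k)}$ and $Y=\Lambda v$. By \eqref{eq:U0}, we have $w=M'v+p(Y)+\zeta$, with $\|\zeta\|\leq2\rho\|v\|$. Solving these equations,
\[
v=Ae+\Gamma p(Y)+\Gamma\zeta,\qquad w=Te+z+T\tilde z+A^\top\zeta .
\]
We apply $\Lambda$ to the first identity, and get $(I-\mathcal G)Y=\Lambda Ae+\Lambda\Gamma\zeta$. The bound on $\Gamma p$ and the symmetry of $\Gamma$ give $\sqrt n\|\Lambda\Gamma\zeta\|\leq C\|\zeta\|$. Hence $\sqrt n\|Y\|\leq C(N+\|\zeta\|)$, and
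\[
\|v\|\leq CN+C\|\zeta\|/\tau\leq CN+C(\rho/\tau)\|v\| .
\]
For small $\delta$, this gives $\|v\|\leq CN$.

We finally test the second identity against unit vectors supported on $S$. By \eqref{eq:uniform}, \eqref{eq:general} and the bound on $Z_S$, each of the four terms is at most $C\rho N$.\qed

\medskip
We record a consequence for $k=1$. In this case $S_0$ is empty, so $J=\Diag(P_i/r_i)$, and $\op\Gamma\leq Cn^{2/5}$. By \eqref{eq:U0}, replacing $U_0$ by $U$ preserves the bound on $\Gamma p$, and changes $\mathcal G$ by $o_P(1)$. Sylvester's determinant identity then gives
\begin{equation}\label{eq:spike}
\det(I-\Gamma L)\to\prod_{\mathcal B}D_\omega\qquad\text{in probability.}
\end{equation}

\subsection{Proof of Lemma \ref{lem:global}\label{ss:global}}

Let $f'$ be the function associated with $(W',b')$. By \eqref{eq:regression},
\[
f(y)=f'(y)+\scal{U(\sigma^\top y/n+\Delta^2)}y .
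\]
For $y=\sigma$, this is $\scal h\sigma+o_P(n)=nE_*+o_P(n)$.

For every configuration, the pair $(y^\top y/n,\sigma^\top y/n)$ is within $o_P(1)$ of the compact set of pairs $(Q',R)$ such that
\[
\tr Q'=1,\qquad\begin{pmatrix}1/m&R\\R^\top&Q'\end{pmatrix}\succeq0 .
\]
Moreover, $\|y-\sigma\|^2=2n-2\tr(\sigma^\top y)$. By compactness, it is enough to fix such a pair with $R\neq1/m$, and to show that $f/n$ stays below a constant smaller than $E_*$ when the pair of $y$ is $\varepsilon$-close to it, for some $\varepsilon>0$.

Let $K=(R+\Delta^2)/s^2$ and $\Sigma=Q'+\Delta^2-s^2K^\top K$. The matrix $\Sigma$ is a Schur complement of a positive semidefinite matrix, so $\Sigma\succeq0$. Up to $O(\varepsilon n)+o_P(n)$,
\[
f(y)=X(y)+\scal{hK}y,\qquad\text{where }X(y)=f'(y)-\scal{F'K}y .
\]
We condition on $h$. With $\Omega=y^\top y'/n$, and up to $O(\varepsilon)+o_P(1)$,
\begin{align*}
\tfrac1n\E(X(y)-X(y'))^2&=\|Q'\|^2-\|\Omega\|^2+2\scal{\Delta^2-s^2K^\top K}{Q'-\Omega}\\
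&\leq2\scal\Sigma{Q'-\Omega}.
\end{align*}
So \eqref{eq:SF} compares $f(y)$ with $\scal{h'}y$, where $h'=hK+G\Sigma^{1/2}$ and $G$ is standard Gaussian. The rows of $h'$ have covariance $Q'+\Delta^2$.

We add a multiplier $B\in\R^{m\times m}$ for the constraint on $\sigma^\top y$, and use Gaussian concentration. Up to an error that vanishes with $\varepsilon$, the maximum of $f/n$ is, with high probability, at most
\[
\Psi(B)=\E|h_1'+B^\top\sigma_1|-\scal BR .
\]
It remains to show that $\inf\Psi<E_*$. If this fails, then \eqref{eq:jensen} gives $Q'=1/m$, and $\nabla\Psi(0)=0$. The last condition reads
\begin{equation}\label{eq:fixed}
s^2K-\E\,\frac{h_1h_1'^\top}{|h_1||h_1'|}=\Delta^2 .
\end{equation}

Let $K=O_1\Diag(p_a)O_2^\top$ be a singular value decomposition. As $K$ is the correlation matrix between $h_1$ and $h_1'$, we have $p_a\in[0,1]$. Let $c_{a,j}$, for $j\in\mathbb N^m$, be the Hermite coefficients of $g\mapsto g_a/|g|$. They vanish if $j_a=0$, and
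\[
\sum_jc_{a,j}^2=\frac1m,\qquad\sum_{a,j}j_l\,c_{a,j}^2=\E\Big|\partial_l\frac g{|g|}\Big|^2=s^2\kappa .
\]
By parity, the expectation in \eqref{eq:fixed} is $O_1\Diag(\phi_a)O_2^\top$, where $\phi_a=\sum_jc_{a,j}^2\prod_lp_l^{j_l}\leq p_a/m$.

The numbers $s^2p_a-\phi_a$ are nonnegative. So \eqref{eq:fixed} forces $O_1=O_2$ and $s^2p_a-\phi_a=\Delta^2$. Summing over $a$,
\[
s^2\sum_a(1-p_a)=\sum_{a,j}c_{a,j}^2\Big(1-\prod_lp_l^{j_l}\Big)\leq\kappa s^2\sum_l(1-p_l).
\]
Since $\kappa<1$, all $p_a$ equal $1$. Then $R=1/m$, which we had excluded.\qed

\subsection{Proof of Lemma \ref{lem:hessian}\label{ss:hessian}}

Let $r_*=r_l=\min_ir_i$. It is of order $n^{-1/m}$, hence much larger than $n^{-1/2}$. On the tangent space, $H(\sigma)=H'-L$, where $H'=\Diag(r_i)+\chi-W'$.

\emph{Upper bound.} We apply Lemma \ref{lem:flow} with $X=\chi$, $J_l=0$ and $J_i=P_i/r_i$ for $i\neq l$. Let $e$ be a unit tangent vector supported on $l$, and $t=Ae=e+JTe$. Then
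\[
\|t\|^2\to\frac1{1-\kappa},\qquad\scal t{H't}=r_*-\scal e{Te}=r_*+O_P(n^{-1/2}).
\]
For fixed $Y$, we have $\scal{\sigma Y}t=O(1)+\scal{J(\sigma Y)}{Te}=O_P(1)$. So $\scal t{Lt}=O_P(n^{-1/2})$, and the upper bound follows.

\emph{Lower bound.} Fix $a\in(0,1)$, and let $\tilde J_i=P_i/(r_i-ar_*)$. Since $\op{\tilde J_i}\leq1/((1-a)r_i)$ and $r^{-2}$ is integrable, we have
\[
\av(\tilde J^2)\to\kappa,\qquad\av(\tilde J)=\chi+a\kappa r_*+o_P(r_*).
\]
Lemma \ref{lem:flow} then gives $H'\succeq(a(1-\kappa)-o_P(1))r_*$.

Let $\Gamma=H'^{-1}$ and $0\leq\lambda\leq a^2(1-\kappa)r_*$. We have
\[
0\preceq(H'-\lambda)^{-1}-\Gamma\preceq C_a\lambda\Gamma^2 .
\]
As $\|\Gamma p(Y)\|\leq C\sqrt n\|Y\|$, replacing $\Gamma$ by $(H'-\lambda)^{-1}$ changes $\mathcal G$ by $o_P(1)$, uniformly in $\lambda$. The determinant in \eqref{eq:spike} thus stays positive, and no such $\lambda$ is an eigenvalue of $H(\sigma)$. Moreover $H(\sigma)\succeq0$, because $\sigma$ is a maximizer. We let $a\to1$.\qed

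\section{Proof of Proposition \ref{prop:contiguity}\label{a:contiguity}}

Let $\mathcal A$ be the planted event where the property holds and $\sigma$ is the unique maximizer of $f$. By Theorem \ref{thm:local} and Lemma \ref{lem:global}, it has high probability.

For fixed $W$, the map $h\mapsto b=h-M\phase(h)$ is injective on $\mathcal A$, because $(W,b)$ determines $\sigma$, hence $h$. Its Jacobian is $\det(I-JM)$, where $J=\Diag(P_i/r_i)$. By a change of variables, the probability that we want to bound in the original model is at least the planted expectation of $\mathcal L_n1_{\mathcal A}$, where
\[
\mathcal L_n=\frac{\varphi_{\mathcal C}(h+\chi\sigma)}{\varphi_{s^2}(h)}\,|\det(I-JM)| .
\]
Here $\varphi$ is the centered Gaussian density with the indicated covariance.

We show that $\mathcal L_n$ converges in law to a variable $\mathcal L$. Fatou's lemma then gives $\E\mathcal L\leq\liminf\E[\mathcal L_n1_{\mathcal A}]\leq1$. It will be enough to check that $\E\mathcal L=1$.

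\subsection{The limit of $\mathcal L_n$}

Let $q,p,a,c$ be the centered sums over $i$, divided by $\sqrt n$, of the symmetric matrices
\[
\frac{\sigma_i\sigma_i^\top}{s^2},\qquad\frac{h_ih_i^\top}{2s^2},\qquad\frac{h_i\sigma_i^\top}{s^2},\qquad\frac{P_i}{r_i}.
\]
They are asymptotically jointly Gaussian.

Let $\Sigma=Q+\Delta^2$, $V=h\Sigma^{-1}$ and $E=\chi-V^\top\sigma/n$. Then $F=h+\chi\sigma$ equals $\mathcal CV+\sigma E$, so
\[
\scal F{\mathcal C^{-1}F}=\scal Vh+nm\chi^2-n\tr(E^2)+\scal{\sigma E}{\mathcal C^{-1}\sigma E}.
\]
We have $\sqrt nE=\chi q-a+o_P(1)$. On the invariant space of matrices $\sigma Y$, the operator $\mathcal C$ converges to $Y\mapsto s^2(Y+\beta Y^\top)$. It follows that the last two terms add up to $-\|a-\chi q\|^2/(1+\beta)+o_P(1)$, and that
\[
\frac{\det\mathcal C}{(\det\Sigma)^n}\to(1+\beta)^{m(m+1)/2}(1-\beta)^{m(m-1)/2}.
\]
A second-order expansion also gives
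\[
-\frac n2\log\det\frac\Sigma{s^2}-\frac{\scal Vh}2+\frac{\|h\|^2}{2s^2}=\scal pq-\frac{\|q\|^2}4+o_P(1).
\]

For the Jacobian, we write $\det(I-JM)=\det(I-J(W'-\chi))\det(I-\Gamma L)$. We use \eqref{eq:spike}, and Lemma \ref{lem:flow} with $X=\chi$ and $\Xi_0=c$. The operator $\mathcal K[Y]=\E[r_1^{-2}P_1YP_1]$ is diagonal in the basis $\mathcal B$. Its eigenvalues are $\kappa_\omega=\beta+\omega\,\E r^{-2}$, with $\omega$ as in \eqref{eq:omega}.

The factors $\exp(\pm nm\chi^2/2)$ cancel. So $\mathcal L$ is the product of an independent variable of mean $1$ and of independent factors indexed by $\mathcal B$. An antisymmetric element of $\mathcal B$ contributes
\[
(1-\beta)^{-1/2}(1-\beta)^{-3/2}D_0=1 .
\]
A symmetric element contributes
\[
\frac{D_\omega}{\sqrt{(1+\beta)(1-\kappa_\omega)}}\exp\Big(pq-\frac{q^2}4+\frac{(a-\chi q)^2}{2(1+\beta)}-\frac{c^2}{2(1-\kappa_\omega)}\Big),
\]
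where $q,p,a,c$ now denote the limiting coordinates along this element.

\subsection{The mean of the symmetric factors}

We write the exponent as $\frac12x^\top Bx$, with $x=(q,p,a,c)$, and let $\mathcal V$ be the covariance of $x$. Then $\det B=((1+\beta)(1-\kappa_\omega))^{-1}$, and
\[
B^{-1}=\begin{pmatrix}0&1&0&0\\1&\frac12&\chi&0\\0&\chi&1+\beta&0\\0&0&0&\kappa_\omega-1\end{pmatrix}.
\]
The Gaussian integral is finite, because $\E\mathcal L\leq1$. So it equals $\det(I-B\mathcal V)^{-1/2}$, and the mean of the factor is $D_\omega\det(B^{-1}-\mathcal V)^{-1/2}$.

For the element $I/\sqrt m$, we have $q=0$, $D_\omega=1$ and $\kappa_\omega=\kappa$. The covariance of $a$ and $c$ is $z=(m-1)\beta-m\chi^2$, and their variances are $z+\beta$ and $z+\kappa$. Hence
\[
\det(B^{-1}-\mathcal V)=(1-z)(1+z)+z^2=1 .
\]

For a traceless element, $\mathcal V$ is $\omega$ times the matrix of second moments of
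\[
\Big(\frac1{s^2},\ \frac{r^2}{2s^2},\ \frac r{s^2},\ -\frac1r\Big).
\]
Here $\xi=1/(m+2)=m\omega/2$. With $\gamma=1-\xi/s^2$ and $\omega'=\omega/s^2$, the moments of $r$ give
\[
B^{-1}-\mathcal V=\begin{pmatrix}
-\omega'/s^2&\gamma&-m\chi\omega'&\alpha\omega'\\
\gamma&0&\xi\chi&\xi\chi\\
-m\chi\omega'&\xi\chi&\omega'+\gamma&\omega'\\
\alpha\omega'&\xi\chi&\omega'&\omega'-\gamma
\end{pmatrix}.
\]
We subtract the last row from the third one, and do the same for the columns. The central $2\times2$ block becomes zero. Since $m\chi+\alpha=m\alpha$, the determinant is
\[
(\gamma^2+m\omega'\alpha\,\xi\chi)^2=D_\omega^2,
\]
by \eqref{eq:D}. Every factor thus has mean $1$, and $\E\mathcal L=1$.\qed

\end{document}
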